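# Counting Constraints with Powerset and Union

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantifier-free set theory with membership, Boolean operations, singleton, powerset, unary union and constraints on finite or infinite cardinalities. We show that the cardinalities of the solutions of any formula are described by an existential formula of cardinal arithmetic. As a consequence, provability of universal sentences in ZFC is decidable and coNEXPTIME-complete. We also give a complete axiom system for cardinality comparison with powerset, solving a problem of Ding, Harrison-Trainor and Holliday. Finally, provable implication between universal sentences is decidable if any finite number of inaccessible cardinals is consistent, and our criterion is correct only under this hypothesis.

## 1 Introduction

Reasoning about the sizes of sets is well understood as long as the only operations are Boolean. Boolean algebra with Presburger arithmetic (BAPA) is decidable [17]. Ding, Harrison-Trainor and Holliday [11] axiomatized the logic of the comparison $|s|\ge|t|$ between arbitrary sets.

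These formalisms cannot speak of sets of sets, and the extension by the powerset operation was left as an open problem in [11]. The extension raises three difficulties. First, finite cardinalities now involve exponentiation. Second, the sets being counted can be elements of one another, so Foundation matters: if $x\subseteq\wp(x)$ and $|x|\ge2$, then $\wp(\wp(\emptyset))\subseteq x$. Third, statements such as
$$|x|<|y|\ \to\ |\wp(x)|<|\wp(y)|$$
are independent of ZFC. One must therefore ask which statements are provable, and which imply which. Decision procedures are known for powerset without cardinality comparison [4, 8] and for cardinality comparison without powerset [5]. To our knowledge none was known for the combination, even over finite sets.

We solve the problem in a language that also has membership, singleton and unary union. We describe the possible cardinalities of solutions (Theorem 1), determine the complexity of provability (Theorem 2), axiomatize the powerset fragment (Theorem 3), and decide implications between statements (Theorem 4).

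The key idea comes from the treatment of flat array formulae by Alberti, Ghilardi and Pagani [1]. They split the domain of an unknown function into Venn regions, record only how many points of each region receive each kind of value, and rebuild the function from these numbers. We apply this to the function sending a set to its collection of elements. That function must be injective and well-founded, so one count does not suffice. The main step is to show that counts taken at exponentially many places along a well-ordering do suffice, however long the well-ordering is.

Section 2 fixes the syntax and the counting tools. Section 3 contains the reduction to cardinal arithmetic, and Sections 4–6 derive its consequences. Section 7 discusses related work.

## 2 Preliminaries

We work in ZFC, which we assume consistent. Set variables range over all sets. The syntax is
$$
\begin{array}{lll}
s,t &::=\ x \ \mid\ s\cup t\ \mid\ s\setminus t\ \mid\ \wp(s)\ \mid\ \{s\}\ \mid\ \bigcup s &\text{set terms}\\
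k,l &::=\ 0\ \mid\ 1\ \mid\ |s|\ \mid\ k+l\ \mid\ 2^k &\text{cardinal terms}\\
\varphi,\psi &::=\ k\le l\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\psi &\text{formulae.}
\end{array}
$$
The symbols $\emptyset$ and $\cap$ are defined from $\setminus$. We write $s\subseteq t$ for $|s\setminus t|\le0$, $s=t$ for the two inclusions, $s\in t$ for $\{s\}\subseteq t$, and "$s$ is infinite" for $|s|+1\le|s|$. A *principle* is the universal closure of a formula. We use three classes of formulae.

- *Pure formulae* contain neither $\{\cdot\}$ nor $\bigcup$. They include all Boolean combinations of comparisons $|s|\ge|t|$ between terms built from Boolean operations and powerset.
- *Arithmetic formulae* are first-order formulae over $0,1,+,\le,2^{(\cdot)}$, with variables ranging over cardinals.
- *Flat formulae* have the form $\Delta\wedge\alpha$. Here $\Delta$ is a conjunction of equations between variables of the forms
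$$x=y\cup z,\qquad x=y\setminus z,\qquad x=\wp(y),\qquad x=\textstyle\bigcup y,$$
and $\alpha$ is a quantifier-free arithmetic condition on the cardinalities of the variables.

Naming subterms makes any formula flat in polynomial time, up to existential quantification of the new variables. For singletons, $x=\{y\}$ is equivalent to $y=\bigcup x\wedge|x|=1$.

### 2.1 Regions and graphs

Fix $\Delta$, with set of variables $V$, and put $n=|V|$ and $m=4^n$. A *type* is a pair $(c,I)$ of subsets of $V$, not both empty. We call $c$ its *region* and $I$ its *shape*. The region lists the variables that a set belongs to, and the shape lists those that it is included in. A type is *admissible* if:

- $c$, read as a truth assignment, satisfies the Boolean equations of $\Delta$;
- for each equation $x=\wp(y)$, we have $x\in c$ iff $y\in I$;
- for each equation $x=\bigcup y$, if $y\in c$ then $x\in I$.

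A *need* is a pair $(c,y)$ such that $\Delta$ contains an equation $x=\bigcup y$ with $x\in c$.

A *typed set* is a set $U$ of points, each with an admissible type $(c(u),I(u))$. The *shape of a subset* $S\subseteq U$ is $\bigcap_{u\in S}c(u)$, which is $V$ when $S$ is empty. When $U$ is ordered, ${\downarrow}u$ denotes the set of points strictly before $u$.

**Definition 1.** A *graph* for $\Delta$ is a well-ordered typed set $U$ with a map $E$, from the points of nonempty shape to subsets of $U$, such that:

- **(G1)** for every $I\ne\emptyset$, $E$ maps the points of shape $I$ bijectively onto the subsets of shape $I$;
- **(G2)** $E(u)\subseteq{\downarrow}u$;
- **(G3)** for every point $v$ and every need $(c(v),y)$, there is $u$ with $y\in c(u)$ and $v\in E(u)$.

**Lemma 1.** *Cardinals $(\kappa_x)_{x\in V}$ are the cardinalities of a solution of $\Delta$ iff some graph has, for each $x$, exactly $\kappa_x$ points whose region contains $x$. The same holds for hereditarily finite solutions and finite graphs.*

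*Proof.* Given a solution, let $U=\bigcup_{x\in V}(x\cup\wp(x))$, well-ordered compatibly with rank. Put $c(u)=\{x:u\in x\}$, $I(u)=\{x:u\subseteq x\}$ and $E(u)=u$. This is a graph.

Conversely, take a graph. Choose an ordinal $\zeta$ with $|\zeta|>|U|+2$, finite if $U$ is finite, and distinct ordinals $\zeta_u<\zeta$. Define recursively
$$\mathrm{val}(u)=\{\zeta,\zeta_u\}\ \text{ if } I(u)=\emptyset,\qquad \mathrm{val}(u)=\{\mathrm{val}(v):v\in E(u)\}\ \text{ otherwise.}$$
No value has the cardinality of $\zeta$, so a value of the first kind is not a set of values. Since $E$ is injective, induction shows that $\mathrm{val}$ is injective.

Interpret $x$ as $\{\mathrm{val}(u):x\in c(u)\}$. Then $\mathrm{val}(u)\in x$ iff $x\in c(u)$, and $\mathrm{val}(u)\subseteq x$ iff $x\in I(u)$. By (G1), every subset of $x$ is a value. The equations now follow from admissibility and (G3). ⊣

### 2.2 Counting subsets

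From now on, a shape used as an index is nonempty. For $X\subseteq U$ put
$$X^I=\{u\in X: I\subseteq c(u)\}.$$
Let $\#_I(X)$ be the number of *points* of shape $I$ in $X$, and $N_I(X)$ the number of *subsets* of $X$ of shape $I$.

These subsets lie in $X^I$, and enlarging one of them within $U^I$ does not change its shape. In particular, $N_I(X)>0$ iff $X^I$ has shape $I$. A subset of a well-ordered set is *cofinal* if no proper initial segment includes it.

**Lemma 2.**

(a) $\sum_{J\supseteq I}N_J(X)=2^{|X^I|}$.

(b) *If $X\subseteq Y$ and $Y^I\setminus X$ has $j$ points, then $N_I(Y)\ge2^jN_I(X)$.*

(c) *If $X^I$ is infinite and has shape $I$, then $N_I(X)=2^{|X^I|}$. Moreover, under any well-ordering, $X^I$ has $2^{|X^I|}$ cofinal subsets of shape $I$.*

*Proof.* Items (a) and (b) follow from the preceding remarks. For (c), take a finite $S\subseteq X^I$ of shape $I$. Let $C$ consist of the last point of $X^I$ if there is one, and of the points in even positions otherwise. The complement of $S\cup C$ in $X^I$ has full cardinality. Every set between $S\cup C$ and $X^I$ is cofinal and has shape $I$. ⊣

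Thus the numbers $N_I(X)$ are determined by the number of points of each type in $X$. Use (a) and downward induction on $I$ when $X^I$ is finite. When $X^I$ is infinite, $N_I(X)$ is $0$ or is given by (c). This dependence is expressed by a quantifier-free arithmetic formula of size $2^{O(n)}$.

The next lemma rebuilds $E$ from counts, with some of its values prescribed.

**Lemma 3.** *Let $U$ be a well-ordered typed set. Let $F$ be an injective map on at most countably many points of nonempty shape, such that $F(e)\subseteq{\downarrow}e$ has shape $I(e)$. Call the points outside its domain free. Suppose that for every free $u$ of shape $I\neq\emptyset$, with $Q=({\downarrow}u)^I$:*

(i) *if $Q$ is finite, then $\#_I({\downarrow}u)+\rho(u)<N_I(Q)$, where $\rho(u)$ counts the $e>u$ of shape $I$ with $F(e)\subseteq Q$;*

(ii) *if $Q$ is infinite, then at most $N_I(Q)$ free points $u'$ of shape $I$ have $({\downarrow}u')^I=Q$.*

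*Suppose also that for every $I\ne\emptyset$:*

(iii) *if $U^I$ is finite, then $\#_I(U)=N_I(U)$; if $U^I$ is infinite, then exactly $N_I(U)$ points of shape $I$ come after all of $U^I$.*

*Then $F$ extends to a map $E$ satisfying (G1) and (G2).*

*Proof.* Fix $I$. Treat the free points of shape $I$ with finite $Q$ in increasing order. By (i), each can be given a subset of $Q$ of shape $I$ that is neither used earlier nor prescribed for a later point. If $U^I$ is finite, the resulting injection is a bijection by (iii).

Let $U^I$ be infinite. If $N_I(U)=0$, the hypotheses exclude points of shape $I$, so assume $N_I(U)>0$. For each infinite proper initial segment $Q$ of $U^I$, give the corresponding free points distinct cofinal subsets of $Q$ of shape $I$, avoiding the countably many prescribed sets. This is possible by (ii) and Lemma 2(c). Cofinality separates these sets from those chosen for smaller segments.

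There remain $2^{|U^I|}$ unused sets of shape $I$, since only countably many cofinal subsets of $U^I$ have been used. By (iii), equally many free points remain, and they come after all of $U^I$. Match them bijectively. ⊣

## 3 Satisfiability for flat formulae

We cut a graph into blocks and keep only the number of points of each type in each block, together with the following finite data.

**Definition 2.** A *scheme* consists of:

- nonempty repetition-free lists $T_1,\dots,T_\ell$ of admissible types, with subsets $T_i^\infty\subseteq T_i$;
- sets $R\subseteq M\subseteq\{1,\dots,\ell\}$, and a set $D(e)\subseteq M$ for every $e\in R$.

A *realization* of the scheme is a typed set $U$ partitioned into blocks $B_1,\dots,B_\ell$. The types occurring in $B_i$ must be exactly those in $T_i$, and those in $T_i^\infty$ must occur there infinitely often. For $i\in M$ the block $B_i$ must be a single point, which we call *marked* and identify with $i$.

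Write $U_i=B_1\cup\dots\cup B_i$ and $K=m+|R|+2$. For $e\in R$ put
$$F(e)=U_{e-1}^{I(e)}\setminus D(e).$$
Let $r_I(i)$ be the number of $e\in R$ of shape $I$ with $e>i$ and $F(e)\subseteq U_i$. It counts the subsets of $U_i$ reserved for later use. Let $s_I(i)$ be the number of types of shape $I$ in the list $T_i$ that are not preceded there by a type whose region includes $I$.

**Definition 3.** A realization is *good* if the following hold for all $i$ and all $I\ne\emptyset$.

- **(C1)** The map $F$ is injective, and each $F(e)$ has shape $I(e)\ne\emptyset$.
- **(C2)** For every need $(c,y)$, one of the following holds:
  - the sets $F(e)$ with $y\in c(e)$ cover the points of region $c$;
  - for the last block $B_h$ in which region $c$ occurs, $T_h^\infty$ contains a type of region $c$ and a type $(d,J)$ with $y\in d$ and $\emptyset\ne J\subseteq c$.
- **(C3)** $\#_I(U_i)+r_I(i)\le N_I(U_i)$.
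- **(C4)** If $i\notin R$, then $\#_I(U_{i-1})+r_I(i-1)+s_I(i)\le N_I(U_{i-1})$.
- **(C5)** If $i\notin M$ and shape $I$ occurs in $B_i$, then $N_I(U_{i-1})\ge K$.
- **(C6)** If $U^I$ is finite, then $\#_I(U)=N_I(U)$. Otherwise, the blocks after the last one meeting $U^I$ contain exactly $N_I(U)$ points of shape $I$.

**Lemma 4.** *Every graph can be partitioned into a good realization of a scheme with $2^{O(n)}$ blocks.*

*Proof.* For each point $v$ and need $(c(v),y)$, fix a witness $p(v,y)$ for (G3).

*Choice of $R$.* Call a need $(c,y)$ *bounded* if some point $e$ with $y\in c(e)$ and $\emptyset\ne I(e)\subseteq c$ comes after all points of region $c$. Choose one such $e$ for each bounded need. The chosen points form a set $R_0$ of size at most $n2^n\le m$.

Put $L=8n$. For $e\in R_0$, let $W_e$ consist of $L$ points of $({\downarrow}e)^{I(e)}\setminus E(e)$, or of all these points if there are fewer. Let $R$ consist of $R_0$ and all $p(w,y)$ with $w$ in some $W_e$. Then
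$$|R|\le m(1+nL)<2^L .$$

Define $E'$ on $R$ as follows. If $e\in R_0$ and $|W_e|=L$, let $E'(e)$ be $({\downarrow}e)^{I(e)}$ minus a subset of $W_e$. Otherwise let $E'(e)=E(e)$. There are $2^L>|R|$ choices in the first case, so we can make $E'$ injective. In both cases
$$E(e)\subseteq E'(e)\subseteq({\downarrow}e)^{I(e)}.$$

Let $e$ be the point chosen for a bounded need $(c,y)$, and let $v$ have region $c$. Either $v\in E'(e)$, or $v\in W_e$ and hence $v\in E'(p(v,y))$. So the sets $E'(e')$ with $e'\in R$ and $y\in c(e')$ cover region $c$.

*Choice of the blocks.* Let $M$ consist of $R$, the first $K$ points of each type (all of them if there are fewer), and one point from the symmetric difference of each two sets $E'(e)\ne E'(e')$. Put $D(e)=M\setminus E'(e)$.

Cut $U$ before and after each point of $M$. For each region, also cut at the end of the least initial segment containing its points. This gives at most $2|M|+2^n+1=2^{O(n)}$ nonempty intervals $B_i$. Let $T_i$ list the types of $B_i$ in order of first occurrence. If $B_i$ has a last point, let $T_i^\infty=\emptyset$. Otherwise let $T_i^\infty$ consist of the types occurring cofinally in $B_i$.

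*Verification.* We have $E'(e)\subseteq F(e)\subseteq U^{I(e)}$ and $F(e)\cap M=E'(e)\cap M$. This gives (C1), and (C2) for bounded needs.

Consider an unbounded need $(c,y)$ whose region occurs. For $v$ of region $c$, the point $p(v,y)$ comes after $v$ and has a nonempty shape included in $c$. It does not come after all points of region $c$. Hence the region has no last point, and both its points and these witnesses occur cofinally in the last block meeting it. As there are finitely many types, the second alternative of (C2) holds.

For (C3), $E$ maps the points counted on the left injectively to subsets of $U_i$ of shape $I$, because $E(e)\subseteq F(e)$. For (C4), argue likewise with $U_{i-1}$, adding the first occurrences in $B_i$ of the $s_I(i)$ types concerned. These points are not in $R$, and no point of $B_i^I$ precedes them, so their images lie in $U_{i-1}$.

An unmarked block containing a type is preceded by $K$ marked points of that type, which gives (C5). The finite case of (C6) follows from (G1). In the infinite case, Lemma 2(c) gives $N_I(U)$ cofinal subsets of $U^I$ of shape $I$. Their preimages come after all of $U^I$, and we made a cut where $U^I$ ends. ⊣

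For the converse we have to order the points within a block. Say that a type $(c,J)$ *feeds* a type $(d,I)$ if $\emptyset\ne I\subseteq c$. The *cyclic arrangement* of a set of points is the following well-ordering.

1. Suppose the types that still have unplaced points contain a simple cycle for the feeding relation, possibly a loop. Let $\kappa$ be the least number of unplaced points of a type on the cycle. Append $\kappa$ *rounds*, each consisting of one point of every type on the cycle, in cyclic order. Choose the points so that one of these types is exhausted. Repeat while possible, which is at most $m$ times.
2. Append the *remainder* type by type, placing every type after those that feed it.

In a round, a point of shape $I$ has its cyclic predecessor in $U^I$. This has two consequences.

- **(R1)** If a point $u$ of the rounds is preceded in the rounds by $j$ points of $U^I$, then the rounds contain at most $j+1$ points of shape $I$ up to and including $u$. Indeed, all their cyclic predecessors come before $u$, except possibly that of the first point in the round of $u$.
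- **(R2)** Only finitely many points $u$ of shape $I$ in the rounds share the same $({\downarrow}u)^I$. Indeed, they lie in at most two rounds.

**Lemma 5.** *Every good realization can be made into a graph.*

*Proof.* Order the blocks by their indices. Within an unmarked block $B_i$, set aside a countably infinite set of points of each type in $T_i^\infty$, without changing the cardinality of what is left of that type. These points form the *tail*. It comes last and lists the types of $T_i^\infty$ periodically, in order type $\omega$ unless it is empty. The block begins with a *head*, consisting of one point of each type in the order $T_i$. The other points come between head and tail, in cyclic arrangement.

*Prescribed values.* We extend $F$ to the tail points $u\in B_i$ whose type is fed by a type in $T_i^\infty$. For these points choose pairwise distinct $w_u\in B_i^{I(u)}$, each followed by another point of its own type before the tail. There are infinitely many candidates for each $u$ and countably many $u$, so this is possible. Put
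$$F(u)=({\downarrow}u)^{I(u)}\setminus\{w_u\}.$$
This set is infinite. It has shape $I(u)$, by (C5) and because it still contains a point of the type of $w_u$.

Call $w\in U^I\setminus S$ a *gap* of a set $S$ of shape $I$ if $w$ precedes a member of $S$. The only gap of $F(u)$ is the unmarked point $w_u$, whereas all gaps of $F(e)$ for $e\in R$ are marked. So $F$ remains injective.

Every extension of $F$ satisfies (G3). This is immediate under the first alternative of (C2). Under the second, a point of region $c$ precedes infinitely many tail points $u$ of $B_h$ of type $(d,J)$, and it belongs to $F(u)$ for all but at most one of them.

It remains to check the hypotheses of Lemma 3. Let $u\in B_i$ be free, of shape $I$, and put $Q=({\downarrow}u)^I$. By (C4) or (C5), $N_I(Q)>0$. If $u$ lies in the remainder or the tail, then every type feeding its type has as many points in ${\downarrow}u$ as in $U_i$. In that case
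$$N_I(Q)=N_I(U_i).\tag{1}$$

*Condition (i).* Let $Q$ be finite, so that only points of $R$ contribute to $\rho(u)$. Put $j=|Q\cap B_i|$ and $N=N_I(U_{i-1})$.

- Suppose $u$ is marked, or lies in the head with $j=0$. Then $\rho(u)\le r_I(i-1)$, and $B_i$ has at most $s_I(i)$ points of shape $I$ up to and including $u$. Apply (C4).
- Suppose $u$ lies in the head with $j\ge1$, or in the rounds. In the latter case $j\ge1$ as well, because the head contains a feeding type. By (R1), (C4), (C5) and Lemma 2(b),
$$\#_I({\downarrow}u)+1+\rho(u)\le N+m+(j+1)+|R|\le N+jK\le 2^jN\le N_I(Q).$$
- Suppose $u$ lies in the remainder or the tail. Then $\rho(u)\le r_I(i)$. Apply (1) and (C3).

*Condition (ii).* Let $Q$ be infinite, so that $N_I(Q)=2^{|Q|}$. By (R2), the marked points, heads and rounds contribute finitely many points with this $Q$. If the remainder or tail of a block $B_h$ contributes, then it contributes at most $\#_I(U_h)\le N_I(U_h)=N_I(Q)$ points, by (C3) and (1). There are finitely many blocks.

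*Condition (iii).* This follows from (C6), together with (C3) for $i=\ell$. ⊣

**Theorem 1.** *From a formula $\varphi(x_1,\dots,x_r)$ one can compute an existential arithmetic formula $\varphi^\sharp$ such that ZFC proves, for all cardinals $\kappa_1,\dots,\kappa_r$,*
$$\exists x_1\dots x_r\,\Big(\varphi\wedge\bigwedge_i|x_i|=\kappa_i\Big)\ \leftrightarrow\ \varphi^\sharp(\kappa_1,\dots,\kappa_r).$$
*The formula $\varphi^\sharp$ is a disjunction whose disjuncts can be generated in nondeterministic exponential time.*

*Proof.* Flatten $\varphi$ to $\Delta\wedge\alpha$, and guess a scheme within the bound of Lemma 4. Call the set of points of one type in one block a *cell*. Each $F(e)$ is a union of cells determined by the scheme. Hence (C1), (C2) and the numbers $r_I(i)$ and $s_I(i)$ depend only on the scheme, and can be evaluated in time $2^{O(n)}$. Discard the scheme if (C1) or (C2) fails.

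Introduce existentially quantified variables for the sizes of the cells and for the numbers $N_I(U_i)$, related as explained after Lemma 2. Being a realization that satisfies (C3)–(C6) is then a quantifier-free condition of size $2^{O(n)}$. Conjoin $\alpha$ and the equations $|x_i|=\kappa_i$, replacing each $|x|$ by the total size of the cells whose region contains $x$.

The disjunction over all schemes is correct by Lemmas 1, 4 and 5, which were proved in ZFC. ⊣

## 4 Decidability and complexity

We use two published results.

- The existential theory of $(\mathbb N,0,1,+,\le,2^{(\cdot)})$ is decidable (Semënov [19]), and it is in NP (Chistikov, Mansutti and Starchak [10]). The procedure is provably correct in ZFC, so ZFC proves each true sentence of this kind and refutes each false one.
- Easton's theorem ([12]; see [18, Ch. VIII]). Assume GCH. Let $G$ be a nondecreasing function on a set of infinite regular cardinals, with $G(\kappa)$ regular and greater than $\kappa$. Then some cofinality-preserving forcing extension satisfies $2^\kappa=G(\kappa)$ on the domain of $G$. For every other infinite $\kappa$, $2^\kappa$ is there the least cardinal of cofinality greater than $\kappa$ that bounds all $G(\lambda)$ with $\lambda<\kappa$.

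**Definition 4.** A *scale* is a nonempty linear order $S$ with a nondecreasing map $f$ such that $a<f(a)$ for all $a$. The structure $\mathbb N\oplus S$ places $S$ above $\mathbb N$, sets $2^a=f(a)$ on $S$, and evaluates any sum involving an element of $S$ as a maximum. A *pattern* is a sentence
$$\exists a_0<\dots<a_{r-1}\ \bigwedge_{(i,j)\in H}f(a_i)=a_j .$$

The infinite cardinals with $\kappa\mapsto2^\kappa$ satisfy the axioms of a scale.

**Lemma 6.** *An existential arithmetic sentence is consistent with ZFC iff it holds in some $\mathbb N\oplus S$. It is consistent with ZFC + GCH iff it holds in $\mathbb N\oplus(\omega,\,i\mapsto i+1)$. Both conditions can be tested in NP.*

*Proof.* Name all subterms. Guess which variables are finite and how all variables are ordered. Sums with an infinite argument are then determined, and $2^\kappa$ is finite exactly when $\kappa$ is. The sentence thus becomes a disjunction of conjunctions
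$$\beta\wedge\gamma,\tag{2}$$
where $\beta$ is an existential sentence about $\mathbb N$ and $\gamma$ is a pattern. The equivalence holds in every $\mathbb N\oplus S$, and provably for the cardinals. The truth of $\beta$ is tested by [10] and is decided by ZFC.

If $\gamma$ holds in a scale, then $H$ is a nondecreasing partial function with $H(i)>i$. When $H$ is not of this form, ZFC refutes $\gamma$. When it is, let $g(i)=H(j)$ for the least $j\ge i$ in the domain of $H$, and let $g(i)=\max(r,i+1)$ if there is no such $j$. Then $(\omega,g)$ is a scale satisfying $\gamma$. By Easton's theorem it is consistent that $2^{\aleph_i}=\aleph_{g(i)}$ for all $i<\omega$.

Under GCH, and also in $(\omega,\,i\mapsto i+1)$, the pattern $\gamma$ holds iff $j=i+1$ for all $(i,j)\in H$. ⊣

**Theorem 2.** *Each of the following properties of a principle is decidable and coNEXPTIME-complete: provability in ZFC, provability in ZFC + GCH, and truth in the hereditarily finite sets. The lower bounds already hold for pure principles.*

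*Proof.* For the upper bounds, guess a disjunct of $(\neg\varphi)^\sharp$ and apply Lemma 6 to its existential closure. For hereditarily finite sets, evaluate the disjunct in $\mathbb N$ and use the last sentence of Lemma 1.

For the lower bounds we use the following NEXPTIME-complete problem [2]. Given tiles, horizontal and vertical compatibility relations, and a word of $k$ tiles, decide whether the $2^k\times2^k$ torus has a tiling whose first row begins with the word.

Require $X_1,\dots,X_{2k}$ to be nonempty and pairwise disjoint, and put
$$G=\wp\Big(\bigcup_jX_j\Big),\qquad Y_i=G\setminus\wp\Big(\bigcup_{j\ne i}X_j\Big),$$
where the indexed unions abbreviate binary ones. Membership in the sets $Y_i$ gives each element of $G$ the binary coordinates of a position, and every position occurs. Require variables $Z_t$, one for each tile, to partition $G$. The initial word is imposed by $k$ inclusions.

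Let $C$ be the part of $G$ with a given parity of the horizontal coordinate, and let $C'=G\setminus C$. For $a\in C$ and $b\in C'$, consider the statement "$b$ is the right neighbour of $a$ and their tiles are incompatible". It is a positive Boolean combination, of polynomial size, of statements $a\in Y$ and $b\in Y$, with $Y$ among the $Y_i$, $G\setminus Y_i$ and $Z_t$. Replace $a\in Y$ by $\wp(C'\cup Y)$, replace $b\in Y$ by $\wp(C\cup Y)$, and replace the connectives by $\cap$ and $\cup$. Call the resulting term $\mathrm{Bad}$, and require
$$\mathrm{Bad}\subseteq\wp(C)\cup\wp(C').$$
An incompatible pair gives a counterexample $\{a,b\}$ to this inclusion. Conversely, any counterexample contains some $a\in C$ and some $b\in C'$, and by positivity they form an incompatible pair.

Impose this for both parities and both directions. If a tiling exists, the resulting pure formula has a hereditarily finite solution. Otherwise ZFC refutes it. ⊣

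## 5 Axioms for the pure subcase

Without unary union, schemes can be replaced by one exact count and one truncated count. This yields an axiom system with no auxiliary variables.

Given pure terms $s_1,\dots,s_n$, take $V=\{1,\dots,n\}$, $m=4^n$ and $L=8n$. For $I\ne\emptyset$ put
$$s_I=\bigcap_{i\in I}s_i,\qquad p_I=\bigcap_{i\in I}\wp(s_i),\qquad q_I=p_I\setminus\bigcup_{j\notin I}\wp(s_j).$$
For a type $\tau=(c,I)$, the *Venn term* $[\tau]$ is the intersection of the $s_i$ with $i\in c$ and the $\wp(s_i)$ with $i\in I$, minus all the other $s_i$ and $\wp(s_i)$.

View a word over types as a finite ordered typed set, with all types admissible. Call the word *grounded* if no type occurs more than $L$ times and every point $u$ of shape $I\neq\emptyset$ satisfies $\#_I({\downarrow}u)<N_I({\downarrow}u)$.

The only rule is modus ponens. The axioms are the following, for all pure terms.

- **(A)** Every quantifier-free arithmetic formula valid in all structures $\mathbb N\oplus S$, with terms $|s|$ substituted for its variables.
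- **(B)** $|s|=|t_1|+\dots+|t_k|$, whenever $s$ is the disjoint union of $t_1,\dots,t_k$ by the Boolean laws alone ($k\ge0$).
- **(P1)** $|p_I|=2^{|s_I|}$.
- **(P2)** $s_I\subseteq s_j\to|q_I|=0$, for $j\notin I$.
- **(P3)** $\big(s_I\text{ is infinite}\wedge\bigwedge_{j\notin I}s_I\not\subseteq s_j\big)\to|q_I|=2^{|s_I|}$.
- **(F)** The disjunction, over all grounded words $w$, of the statement that for every type $\tau$, $\min(|[\tau]|,L)$ is the number of occurrences of $\tau$ in $w$.

The instances of (A) include the propositional tautologies and are recognizable by Lemma 6. Schema (F) accounts for Foundation.

**Theorem 3.** *A pure formula is derivable in this system iff its universal closure is a theorem of ZFC.*

*Proof.* We use the following fact twice.

$(\ast)$ If $N_I(X)>0$ and $X^I$ has $L$ points of one type, then $N_I(X)\ge2^L-1>mL$.

Indeed, any proper subset of these $L$ points can be removed from $X^I$ without changing its shape.

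*Soundness.* Schema (A) is sound by Lemma 6, (B) is clear, and (P1)–(P3) follow from Lemma 2.

For (F), take the graph that the proof of Lemma 1 associates with the values of the $s_i$ and the empty $\Delta$. Its points of type $\tau$ are the elements of $[\tau]$. Let $w$ consist of the first $L$ points of each type, or all of them if there are fewer. We show that $w$ is grounded.

Let $u\in w$ have shape $I$, and put $X=w\cap{\downarrow}u$. If $({\downarrow}u)^I\subseteq X$, then the images under $E$ of $u$ and of the points of shape $I$ in $X$ are distinct subsets of $X$, so $\#_I(X)<N_I(X)$. Otherwise $X^I$ has $L$ points of one type. Since $X$ and ${\downarrow}u$ contain the same types, $N_I(X)>0$. Now $(\ast)$ gives $N_I(X)>mL\ge\#_I(X)$.

*Completeness.* Suppose $\varphi$ is not derivable. Let $s_1,\dots,s_n$ be its set subterms, and let $\Delta$ record how they are built. Let $\Gamma$ be the conjunction of the following axioms for this list: (P1)–(P3), (F), the instances of (B) that split the terms involved into Venn terms, and the instances $|[\tau]|=0$ of (B) for inadmissible $\tau$.

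The formula $\Gamma\to\varphi$ is not an instance of (A). Reading the terms $|s|$ as variables, Lemma 6 shows that it is consistent with ZFC that some cardinals satisfy $\Gamma\wedge\neg\varphi$. We argue in ZFC from such cardinals.

Take a typed set $U$ with $|[\tau]|$ points of each type $\tau$. By (B),
$$|s_I|=|U^I|,\qquad |q_I|=\#_I(U),\qquad |p_I|=\sum_{J\supseteq I}\#_J(U).$$
By (P1)–(P3), the numbers $\#_I(U)$ therefore satisfy the equations that determine the $N_I(U)$. Hence
$$\#_I(U)=N_I(U)\quad\text{for all } I\ne\emptyset.\tag{3}$$

Order $U$ by starting with the grounded word $w$ supplied by (F), followed by the other points in cyclic arrangement. We check the hypotheses of Lemma 3 with $F$ empty.

On $w$, condition (i) is groundedness. Let $u$ be a point of shape $I$ in the rounds. Its type and a type feeding it each occur $L$ times in $w$, so $N_I(w)>mL\ge\#_I(w)$ by $(\ast)$. If $u$ is preceded in the rounds by a finite number $j$ of points of $U^I$, then by (R1)
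$$\#_I({\downarrow}u)\le\#_I(w)+j<2^jN_I(w)\le N_I({\downarrow}u).$$
For $u$ in the remainder we have $({\downarrow}u)^I=U^I$, and (i) follows from (3).

Condition (ii) follows from (3) if $Q=U^I$, and from (R2) otherwise. The finite case of (iii) is (3). If $U^I$ is infinite, then $w$ and the rounds contain at most $|U^I|$ points of shape $I$. Since $N_I(U)$ is $0$ or $2^{|U^I|}$, the remainder contains $N_I(U)$ of them, as required.

There are no needs, so we obtain a graph. Lemma 1 gives sets for which each $s_i$ has the chosen cardinality, and these sets falsify $\varphi$. Thus ZFC does not prove the closure of $\varphi$. ⊣

## 6 Comparing principles

Let $\Phi$ be the universal closure of $\varphi$. Decompose the existential closure of $(\neg\varphi)^\sharp$ as in (2), and evaluate the sentences $\beta$. This gives the following normal form.

**Corollary.** *From a principle $\Phi$ one can compute a finite conjunction $\Phi^*$ of negated patterns, such that ZFC proves that $\Phi$ holds iff the infinite cardinals satisfy $\Phi^*$.*

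So the truth of a principle depends only on the finite patterns of the continuum function. We extend the translation ${}^*$ to Boolean combinations of principles.

To refute an implication between principles, one must realize a pattern while omitting others throughout the cardinals. This can require large cardinals. Consider these statements about infinite cardinals:
$$
\begin{aligned}
A:&\quad\text{there are no }\mu,\lambda\text{ with }2^\mu<\lambda<2^{2^\mu};\\
B_k:&\quad\text{there are }\kappa_0<\lambda_0<2^{\kappa_0}\le\kappa_1<\lambda_1<2^{\kappa_1}\le\dots\le\kappa_k<\lambda_k<2^{\kappa_k}.
\end{aligned}
$$
Both $A$ and $\neg B_k$ are pure principles.

**Lemma 7.** *The conjunction $A\wedge B_k$ holds in some scale. In ZFC it implies that the constructible universe has at least $k$ inaccessible cardinals.*

*Proof.* For the scale, take the ordered sum of $k+1$ copies of $(\omega,g)$ with $g(i)=\max(2,i+1)$.

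Assume $A\wedge B_k$, and let $\beth_{\alpha_i}\le\kappa_i<\beth_{\alpha_i+1}$. The $\alpha_i$ are strictly increasing. If GCH held at $\beth_{\alpha_i}$, then $\kappa_i=\beth_{\alpha_i}$ and $\lambda_i$ could not exist. So GCH fails there, and by $A$ the ordinal $\alpha_i$ is not a successor. Hence GCH fails at $k$ uncountable strong limit cardinals.

If these are all regular, they are inaccessible, and they remain so in the constructible universe. If one is singular, then $0^\sharp$ exists by Jensen's covering theorem. In that case every uncountable cardinal is inaccessible in the constructible universe [15, Ch. 18]. ⊣

**Theorem 4.** *It is decidable whether the translation $\Psi^*$ of a Boolean combination $\Psi$ of principles holds in all scales. Moreover, the following are equivalent:*

(a) *for every $k$, ZFC is consistent with the existence of $k$ inaccessible cardinals;*

(b) *for every such $\Psi$, ZFC proves $\Psi$ iff $\Psi^*$ holds in all scales.*

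*In particular, under (a), provable implication between principles is decidable.*

*Proof.* Suppose $\Psi^*$ fails in a scale. Choose witnesses for those patterns of $\Psi^*$ that hold there, and one further point. The subscale $S$ that they generate satisfies the same patterns of $\Psi^*$, so it also falsifies $\Psi^*$. It is a union of at most $r$ orbits of $f$, where $r$ is computable from $\Psi$.

Call two points equivalent if each lies below an iterate of the other. By monotonicity, the classes are intervals closed under $f$. Each class is a finite union of mutually cofinal increasing sequences, so it has order type $\omega$. Therefore
$$S=(\omega,g_0)+\dots+(\omega,g_{k-1})\qquad\text{with }k\le r.\tag{4}$$

*Decidability.* Represent the orbits by $r$ subsets covering the ordinal $\omega\cdot k$. Then $f(a)$ is the next element of any of these subsets that contains $a$. A monadic second-order sentence can say that some $r$ subsets define in this way a scale falsifying $\Psi^*$. The ordinal $\omega\cdot k$ is interpretable in $(\omega,<)$ by residue classes, and the monadic theory of $(\omega,<)$ is decidable by Büchi's theorem [3]. Test all $k\le r$.

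*(a) implies (b).* If $\Psi^*$ holds in all scales, then it follows from the first-order axioms of scales, so ZFC proves $\Psi$.

Otherwise ZFC proves that a scale (4) falsifying $\Psi^*$ exists, because the procedure above is provably correct. Work in a model of GCH with $r$ inaccessibles, obtained from (a) by passing to the constructible universe. Let $\theta_0=\aleph_0$, and let $\theta_1<\dots<\theta_{k-1}$ be inaccessible. Use Easton's theorem to obtain
$$2^{\theta_h^{+i}}=\theta_h^{+g_h(i)}\qquad(h<k,\ i<\omega),$$
where $\theta^{+i}$ is the $i$-th successor of $\theta$. All other infinite cardinals then satisfy $2^\kappa=\kappa^+$. The infinite cardinals of the extension include a copy of $S$, so they realize every pattern of $S$.

They realize no other pattern. Take witnesses for a pattern, and let $b_1<\dots<b_q$ be those lying after summand $h$ and before the next summand, if there is one. Each $\theta_h$ is a limit cardinal, so an equation of the pattern that involves some $b_i$ must have the form $f(b_j)=b_{j+1}$. Choose $a$ in summand $h$ above all witnesses there, and replace $b_i$ by $f^i(a)$. Doing this for every $h$ realizes the pattern in $S$. Hence $\Psi$ fails in the extension.

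*(b) implies (a).* By (b) and Lemma 7, $A\wedge B_k$ is consistent with ZFC. By Lemma 7 again, so is the existence of $k$ inaccessibles. ⊣

## 7 Conclusions, related and further work

We reduced counting constraints over powerset and union to cardinal arithmetic. As far as provability of universal statements is concerned, ZFC knows only that the continuum function is monotone and obeys Cantor's theorem. The remaining content of the logic is finite arithmetic and Foundation.

The closest logical work is [11], which treats Boolean operations. Its axioms use comparisons only, whereas ours also use sums and exponentials of cardinalities. Some form of this arithmetic is unavoidable, since disjoint unions and powersets express every universal sentence about $(\mathbb N,+,2^{(\cdot)})$ by comparisons.

Venn regions have been used in computable set theory since [14]. Without cardinality comparison, decidability is known for unary union [7], for powerset with singleton [4], and for the latter with a finiteness predicate [8]. Decidability for powerset, singleton and union together was announced in [20]. The formative processes of [8, 20] also follow a model along its construction, and they seek a small witness for it. Theorem 1 must instead preserve every cardinality exactly.

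Our counting method is that of [1], which builds on work on BAPA [16, 17]. The combination of counting equations with a condition that lets a process start is familiar from Parikh images and communication-free Petri nets [13]. Exponential tiling is also used by Cantone and Ursino [9], who prove NEXPTIME-completeness for Boolean set theory with Cartesian products. Products cannot be added to our language: together with cardinality comparison, they encode Hilbert's tenth problem [6].

We have not determined the complexity of the procedure in Theorem 4. We have also used Choice throughout, and we leave open the corresponding logic over ZF.
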